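\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ttract}{\ensuremath{\mathsf{T}_{\mathsf{tract}}}}
\newcommand{\sptract}{\ensuremath{\mathsf{SP}_{\mathsf{tract}}}}
\newcommand{\rtq}{\ensuremath{\mathsf{RTQ}}}
\newcommand{\rspq}{\ensuremath{\mathsf{RSPQ}}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wri}{\mathsf{write}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}

\title{A Fine-Grained Trichotomy for Regular Trail Queries}
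\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular trail query asks whether an edge-labeled directed graph $G$ has a path between two given nodes that repeats no edge and spells a word of a regular language $L$. Martens, Niewerth, and Popp identified the class \ttract\ of languages for which this problem is tractable. The degree of the polynomial that their algorithm yields grows with the automaton for $L$. We refine their trichotomy by a parameter $\kappa(L)$, the \emph{width}, which is finite exactly on \ttract. A shortest matching trail can be found in time $O(|G|^{\kappa+1}\log|G|)$, and in linear time if $\kappa=0$. This exponent cannot be lowered below $\kappa-6$ unless hypercliques can be found polynomially faster than by exhaustive search. Moreover, over a fixed alphabet, \emph{every} language of large width encodes a large clique problem. Hence every recursively enumerable class of regular languages over a fixed alphabet is fixed-parameter tractable, W[1]-hard but in XP, or NP-hard for a single member, and the width tells which. The same holds for expressions with a bounded number of stars over arbitrary alphabets, and for simple paths in place of trails.
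\end{abstract}

\maketitle

\section{Introduction}

Query languages for graph databases let users ask for paths of unbounded length. Their basic construct is the regular path query (RPQ), which selects the paths whose sequence of edge labels belongs to a regular language $L$. A graph with cycles can have infinitely many such paths. A common remedy, adopted for instance by Cypher~\cite{Cypher}, is to admit only \emph{trails}, the paths that use no edge twice.

Martens, Niewerth, and Popp~\cite{MNP} classified the data complexity of this problem. It is in AC$^0$ for finite languages, NL-complete for the infinite languages in a class \ttract, and NP-complete for all others. Their theorem does not say \emph{which} polynomial a tractable query costs. If the minimal DFA has $N$ states, their algorithm guesses $N^2$ edges for each component in which the run stays for long, and a deterministic implementation tries all these guesses. Some growth of the exponent is to be expected, since the family $a^kba^*$ is W[1]-hard~\cite{MT}. But which of the tractable languages need a large exponent?

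In this article we answer this question with a parameter $\kappa(L)$, the \emph{width} of $L$. Roughly, it counts the edges that one has to remember at the same time because meeting them again inside a loop of the query could not be repaired. The width is finite if and only if $L\in\ttract$. Our first result is an algorithm that finds a shortest matching trail in time $O(|G|^{\kappa(L)+1}\log|G|)$. It runs in linear time for width zero, which includes all finite languages, all downward closed languages, all single-occurrence expressions, and the languages $a^ka^*$.

We then prove two lower bounds. The first applies to every single language. Over a fixed alphabet, or for a fixed number of Kleene stars, a language of width $\kappa$ encodes all binary constraint satisfaction problems with $\Omega(\kappa)$ constraints, and thus the search for cliques of size $\Omega(\sqrt\kappa)$. This yields a parameterized trichotomy for \emph{classes} of languages, in which the trichotomy's tractable case splits according to whether the width is bounded. The second lower bound shows that the exponent $\kappa+1$ is optimal as a function of the width, up to an additive constant, unless exhaustive search for hypercliques can be beaten. Both bounds are explicit reductions. We do not use the Exponential Time Hypothesis, which recent manuscripts claim to refute (see~\cite[Section~2.5]{Gaspers}).

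We finish by carrying the classification over to simple paths and the algorithm over to enumeration.

\smallskip
\noindent\textbf{Related Work.}
Mendelzon and Wood~\cite{MW} initiated the study of RPQs under simple path semantics, and Bagan, Bonifati, and Groz~\cite{BBG} proved the trichotomy for that setting. Casel and Schmid~\cite{CS} studied the fine-grained complexity of RPQs when paths may repeat edges. Martens and Popp~\cite{MP} gave a partial classification for undirected graphs.

Besides~\cite{MNP}, the closest work is that of Martens and Trautner~\cite{MT}. They proved FPT versus W[1]-hard dichotomies for classes of \emph{simple transitive expressions}, a restricted kind of expression with at most one star. Their criterion for trails counts conflicts, and our width develops this idea. Our classification covers those classes, although their algorithms have a much better dependence on the query. To our knowledge, no such classification was known for arbitrary regular languages over a fixed alphabet.

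We borrow two techniques. The first is to exchange the prefix of a shortest solution for a representative and to cut short at the first intersection. Fomin et al.~\cite{FLPS} use it for long directed cycles, and~\cite{MT} for RPQs. The second is to store a value by occupying one edge of a row that another path must later get around. Such gadgets go back to Slivkins~\cite{Slivkins} and to Grohe and Gr\"uber~\cite{GG}, and are also used in~\cite{MT}.

\smallskip
\noindent\textbf{Length versus Width.}
The languages $a^ka^*$ and $a^kba^*$ have automata of almost the same size, and in both a repeated edge can be fatal. In $a^ka^*$, however, removing a cycle only hurts if the two visits of the edge are near the two ends of the path. Only a bounded number of positions is involved, so representative families can keep their edges apart. In $a^kba^*$, each of the first $k$ edges must be avoided by an arbitrarily long part of the path. The first language has width $0$ and the second has width $k$.

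\smallskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:width} defines the width and studies the structure of wide languages. The main theorems are stated and proved in Section~\ref{sec:main}. Sections~\ref{sec:simple} and~\ref{sec:enum} treat simple paths and enumeration, and Section~\ref{sec:concl} says what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For a word $w$ over a finite alphabet $\Sigma$, we write $w[i]$ for its $i$-th symbol, $w[i..j]$ for a factor, and $w[i..]$ for a suffix. The reversal of a language $L$ is $L^R$.

Graphs $G=(V,E)$ are directed multigraphs whose edges carry labels from $\Sigma$, and $|G|=|V|+|E|$. An edge leads from its \emph{tail} to its \emph{head}. A \emph{path} is a possibly empty sequence of consecutive edges. It is a \emph{trail} if it repeats no edge and \emph{simple} if it repeats no node. A path $\pi$ \emph{matches} $L$ if its label $\lab(\pi)$ is in $L$. We index paths like words. To \emph{add a path} labeled $w\neq\varepsilon$ between two nodes means to add $|w|$ new edges and $|w|-1$ new inner nodes.

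For a regular language $L$, let $u\sim u'$ if $uv\in L\Leftrightarrow u'v\in L$ for all $v$, and let $v\equiv v'$ if $uv\in L\Leftrightarrow uv'\in L$ for all $u$. The classes of $\sim$ are the states of the minimal DFA of $L$, and those of $\equiv$ correspond to the states of the minimal DFA of $L^R$. We denote their numbers by $N$ and $N'$. Note that $v\equiv v'$ implies $xv\equiv xv'$. A \emph{component} of an NFA is a strongly connected component with at least one transition. The set of labels of the paths inside a component $C$ is $\Fac(C)$.

We study the following problem, and its variant $\rspq(L)$ for simple paths.
\begin{center}
\fbox{\parbox{.8\linewidth}{\centerline{$\rtq(L)$}
\begin{tabular}{ll}
Given: & A graph $G$ and nodes $s,t$.\\
Question: & Does some trail from $s$ to $t$ match $L$?
\end{tabular}}}
\end{center}

A regular language $L$ is in \ttract\ if there is an $n\geq1$ such that
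\begin{equation}\label{eq:abbr}
u\,x^n\,m\,y^n\,v\in L\quad\Longrightarrow\quad u\,x^n\,y^n\,v\in L
\end{equation}
for all words $u,m,v$ and all nonempty words $x,y$ with the same first symbol. It is in \sptract\ if this holds for all nonempty $x,y$. In both cases, $n$ can be replaced by any larger number.

\begin{thm}[{\cite[Theorem~4.1]{MNP}, \cite{BBG}}]\label{thm:old}
Let $L$ be regular. Then $\rtq(L)$ is in AC$^0$ if $L$ is finite, NL-complete if $L\in\ttract$ is infinite, and NP-complete if $L\notin\ttract$. The same holds for $\rspq(L)$ with \sptract\ in place of \ttract.
\end{thm}

A \emph{CSP instance} consists of variables over a domain $[d]$ and constraints. A constraint of \emph{arity} $r$ lists the permitted assignments to $r$ distinct variables. The question is whether some assignment satisfies all constraints. Finding a $k$-clique in a graph with $d$ nodes is an instance with $\binom k2$ binary constraints, and it is W[1]-hard with parameter $k$~\cite{DF}.

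Running times refer to the word RAM. The $O$-notation hides factors that depend, in a computable way, on $L$ and on the numbers of variables and constraints.

\section{The Width of a Language}\label{sec:width}

\subsection{Warm-Up: Languages without Conflicts}

If a path uses an edge twice, we can remove the cycle between the two visits. Conflicts record when this is harmful.

\begin{defi}
Let $w\in L$. A pair of positions $i<j$ is a \emph{conflict} of $w$ if $w[i]=w[j]$ and $w[1..i]\,w[j+1..]\notin L$.
\end{defi}

If no word of $L$ has a conflict, then every shortest matching path is a trail, and breadth-first search in the product with a DFA solves $\rtq(L)$. This is the case for downward closed languages. It is also the case for single-occurrence expressions, where membership depends only on the first symbol, the last symbol, and the factors of length two. To go further, we have to tell cheap conflicts from expensive ones.

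\subsection{Main Definitions and Equivalence}

\begin{defi}
Consider the position of the symbol $a$ in a word $uav$. Its \emph{left type} is the pair formed by the $\sim$-class of $u$ and $a$. The position is \emph{left-recurrent} if $uax\sim u$ for some word $x$, and \emph{right-recurrent} if $yav\equiv v$ for some word $y$. Otherwise it is \emph{left-transient} or \emph{right-transient}, respectively.
\end{defi}

A left type is a transition of the minimal DFA, and a position is left-recurrent exactly if this transition lies on a cycle. A run never returns to a strongly connected component that it has left. This gives the following.

\begin{obs}\label{obs:transient}
A word has fewer than $N$ left-transient and fewer than $N'$ right-transient positions. The left type of a left-transient position occurs only once in the word.
\end{obs}

\begin{defi}
Let $w\in L$. A position $j$ is a \emph{partner} of a position $h$ if
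\begin{itemize}
\item $(h,j)$ is a conflict and $j$ is right-recurrent, or
\item $(j,h)$ is a conflict and $j$ is left-recurrent.
\end{itemize}
A position is \emph{critical} if it has a partner. Its \emph{span} is the smallest interval that contains the position and all its partners. The \emph{width} $\kappa(w)$ is the largest number of critical positions whose spans have a common element. The width $\kappa(L)$ is the supremum of $\kappa(w)$ over $w\in L$, and $\kappa(\emptyset)=0$.
\end{defi}

\begin{exa}
Finite languages have no recurrent positions and therefore width $0$. In $a^ka^*$, a conflict $(i,j)$ has fewer than $k$ symbols before $i$ and after $j$. So $i$ is left-transient, $j$ is right-transient, and the width is again $0$. In $a^kba^*$, every $a$ after the $b$ is a partner of each of the first $k$ positions, and the width is $k$. The width of $a^*ba^*$ is infinite.
\end{exa}

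\begin{thm}\label{thm:equiv}
For a regular language $L$, the following are equivalent:
\begin{enumerate}
\item $L\in\ttract$.
\item No word of $L$ has a conflict $(i,j)$ with $i$ left-recurrent and $j$ right-recurrent.
\item $\kappa(L)\leq N+N'$.
\item $\kappa(L)$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): Let $uamav\in L$ with $uax\sim u$ and $yav\equiv v$. Then $L$ contains
\[u(ax)^n\,am\,a(ya)^nv=u(ax)^n\,am\,(ay)^n\,av.\]
By~\eqref{eq:abbr} it contains $u(ax)^n(ay)^nav=u(ax)^na(ya)^nv$, and hence $uav$.

(2) $\Rightarrow$ (1): Choose $n\geq1$ such that $z^n$ and $z^{2n}$ are equal in the syntactic monoid of $L$ for all words $z$. Let $u(ax)^{2n}m(ay)^{2n}v\in L$. The first position of the $(n+1)$-th copy of $ax$ is left-recurrent. The first position of the first copy of $ay$ is right-recurrent, because its suffix $v'=y(ay)^{2n-1}v$ satisfies $(ya)^nv'\equiv v'$. These two positions are not in conflict, so $u(ax)^n(ay)^{2n}v\in L$. Thus $u(ax)^{2n}(ay)^{2n}v\in L$, which is~\eqref{eq:abbr} with exponent $2n$.

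(2) $\Rightarrow$ (3): By (2), every critical position is left-transient or right-transient. Now apply Observation~\ref{obs:transient}.

(3) $\Rightarrow$ (4) is trivial.

(4) $\Rightarrow$ (2): Suppose that $uamav\in L$, $uav\notin L$, $uax\sim u$, and $yav\equiv v$. In the word $u(ax)^namav\in L$, the position just before $v$ is a partner of the first position of each copy of $ax$. So $\kappa(L)\geq n$ for every $n$.
\end{proof}

The definition of the width is symmetric, so $\kappa(L^R)=\kappa(L)$ and \ttract\ is closed under reversal. Consequently, for $L\in\ttract$ and large $n$, implication~\eqref{eq:abbr} also holds when $x$ and $y$ have the same \emph{last} symbol. This was first shown in~\cite[Theorem~3.11]{MNP}.

\begin{rem}
The width is computable. For each $k$, the words of $L$ of width at least $k$ are definable in monadic second-order logic, and only $k\leq N+N'+1$ has to be tested.
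\end{rem}

\subsection{The Loops of Tractable Languages}

Our lower bound needs many critical positions whose partners can be placed in one loop. The next parameter measures what we lose in arranging this.

\begin{defi}
The \emph{loop diversity} $\tau(L)$ is the least $\tau\geq1$ such that some NFA for $L$ has at most $\tau$ different sets $\Fac(C)$, where $C$ ranges over its components.
\end{defi}

\begin{lem}\label{lem:tau}\leavevmode
\begin{enumerate}
\item If $L$ is defined by an expression with at most $\ell\geq1$ occurrences of ${}^*$ and ${}^+$, then $\tau(L)\leq\ell$.
\item If $L\subseteq\Sigma^*$ is in \ttract, then $\tau(L)\leq2^{|\Sigma|^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After eliminating $\emptyset$, the Glushkov automaton has at most one component for each outermost starred subexpression, and no others.

(2) Let $C$ be a component of the minimal DFA. We show that $za,ab\in\Fac(C)$ implies $zab\in\Fac(C)$, for all words $z$ and symbols $a,b$. Then $\Fac(C)$ is determined by its words of length two, and the bound follows. The implication is essentially~\cite[Lemma~3.15]{MNP}, and we include the argument.

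Let $q'$ be the end of a path in $C$ labeled $za$, and let $q$ be the middle state of a path in $C$ labeled $ab$. There is a loop $x$ at $q$ that starts with $b$ and ends with $a$, and a loop $y$ at $q'$ that ends with $a$. Let $u$ and $u'$ lead from the initial state to $q$ and $q'$. Let $m$ lead from $q$ to $q'$, and $m'$ from $q'$ to $q$. For large $n$ and every $v$,
\begin{align*}
uv\in L&\;\Rightarrow\;u'y^nm'x^nv\in L\;\Rightarrow\;u'y^nx^nv\in L\;\Rightarrow\;u'x^nv\in L,\\
u'x^nv\in L&\;\Rightarrow\;ux^nmx^nv\in L\;\Rightarrow\;ux^{2n}v\in L\;\Rightarrow\;uv\in L.
\end{align*}
So $x^n$ leads from $q'$ to $q$. In particular, the $b$-transition from $q'$ stays in $C$.
\end{proof}

\subsection{A Witness for Large Width}

\begin{defi}
A \emph{$k$-trap} for $L$ consists of words $p$ and $v$, positions $h_1<\dots<h_k$ of $p$, and words $y_i=x_i\,p[h_i]\,z_i$ for $i\in[k]$, such that
\begin{enumerate}
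\item[(T1)] $p\,(y_1+\dots+y_k)^*\,v\subseteq L$, and
\item[(T2)] $p[1..h_i]\,z_i\,\Sigma^*\,v\cap L=\emptyset$ for all $i\in[k]$.
\end{enumerate}
\end{defi}

So a word that jumps from position $h_i$ of $p$ into $y_i$ is rejected, whatever it does before the final $v$. We may assume that $v$ and all $x_i,z_i$ are nonempty. Indeed, both conditions survive if we replace $v$ by $y_1v$, or $x_i$ by $y_ix_i$ and $z_i$ by $z_iy_i$.

\begin{lem}\label{lem:trap}
Let $L\in\ttract$ and $k\geq1$. If $\kappa(L)\geq2k\,\tau(L)$, then $L$ or $L^R$ has a $k$-trap.
\end{lem}

\begin{proof}
Let $\tau=\tau(L)$, and take $w\in L$ with a position $c$ that lies in the spans of $2k\tau$ critical positions. At least $k\tau$ of them lie strictly on the same side of $c$. Reversal preserves $\kappa$, $\tau$, and \ttract, so we may assume that this is the left side. Each of these positions $h$ has a right-recurrent partner $j(h)\geq c$. Let $J$ be the set of the chosen partners. For $j\in J$, fix a word $\ell_j$ that ends with $w[j]$ and satisfies $\ell_j\,w[j+1..]\equiv w[j+1..]$.

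Let $A$ be an NFA for $L$ that witnesses $\tau$, let $e$ be its number of states, and let $n$ be as in~\eqref{eq:abbr}. For all $j\in J$, from right to left, insert $\ell_j^{e+n}$ after position $j$. Call the result $w^*$, and let $v_j$ be the suffix of $w^*$ after the factor inserted at $j$. No insertion changes the $\equiv$-class of the suffix in front of which it is made. Therefore
\[w^*\in L\qquad\text{and}\qquad\ell_jv_j\equiv v_j\equiv w[j+1..].\]

Fix an accepting run of $A$ on $w^*$. Among the $e+1$ states at the boundaries of the first $e$ inserted copies of $\ell_j$, some state $q_j$ occurs twice. Its component $C_j$ has a closed path labeled by a power of $\ell_j$, so $w[j]\,\ell_j^n\in\Fac(C_j)$. By the pigeonhole principle, there are $h_1<\dots<h_k$ for which the sets $\Fac(C_{j(h_i)})$ are all equal. Let $j_0$ be the smallest of the $j(h_i)$. Split $w^*=pv$ at one of the two visits of $q_{j_0}$ just found. Then $p[1..h_i]=w[1..h_i]$, and $v$ ends with $\ell_j^nv_j$ for every $j\in J$ with $j\geq j_0$.

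Let $i\in[k]$ and $j=j(h_i)$. The word $w[j]\,\ell_j^n$ labels a path in $C_{j_0}$, which we extend to a closed path at $q_{j_0}$. Since $w[j]=p[h_i]$, the label of this closed path has the form $y_i=x_i\,p[h_i]\,z_i$, where $z_i$ starts with $\ell_j^n$. The run can take these closed paths in any order between $p$ and $v$, which gives (T1).

If (T2) fails for $i$, then $w[1..h_i]\,\ell_j^n\,m\,\ell_j^n\,v_j\in L$ for some word $m$. By~\eqref{eq:abbr} we get $w[1..h_i]\,\ell_j^{2n}v_j\in L$, and hence $w[1..h_i]\,w[j+1..]\in L$. This is impossible, because $(h_i,j)$ is a conflict.
\end{proof}

\section{The Fine-Grained Trichotomy}\label{sec:main}

In this section we prove the following three statements.

\begin{thm}\label{thm:main}
Let $L$ be a regular language of width $\kappa$ and loop diversity $\tau$.
\begin{enumerate}
\item If $\kappa$ is infinite, then $\rtq(L)$ is NP-complete.
\item If $\kappa$ is finite, then $\rtq(L)$ can be solved, and a shortest matching trail can be found, in time $O(|G|^{\kappa+1}\log|G|)$. If $\kappa=0$, time $O(|G|)$ suffices.
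\item If $\kappa$ is finite and $1\leq m\leq\kappa/(50\tau)$, then CSP with $m$ binary constraints and domain size $d$ reduces to $\rtq(L)$ in time $O(d^2)$. In particular, so does $k$-Clique on $d$ nodes for $2\leq k\leq\frac15\sqrt{\kappa/\tau}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:opt}
For all $k,r\geq2$ there is a language $L_{k,r}\subseteq\{a,b,c\}^*$ of width at most $k+6$ such that CSP with $kr$ variables, arity $r$, and domain size $d$ reduces to $\rtq(L_{k,r})$ in time $O(d^r)$.
\end{thm}

To see what Theorem~\ref{thm:opt} means, suppose that for some $k\geq2$ and $0<\epsilon<1$, all languages of width at most $k+6$ could be evaluated in time $O(|G|^{k-\epsilon})$. Then, for every $r$, hypercliques of size $kr$ in $r$-uniform hypergraphs with $d$ nodes could be detected in time $O(d^{kr-\epsilon r})$. This would refute the hyperclique hypothesis~\cite{LVW} for all arities $r\geq3$ at once. Likewise, the case $r=2$ shows that an exponent $o(\kappa)$ would solve $k$-Clique in time $d^{o(k)}$.

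For a class $\mathcal L$ of NFAs or regular expressions, let $\rtq(\mathcal L)$ be the problem in which a member of $\mathcal L$ is part of the input and its size is the parameter.

\begin{cor}\label{cor:classes}
Let $\mathcal L$ be a recursively enumerable class of NFAs or expressions over a fixed alphabet, or of expressions with a bounded number of stars over arbitrary alphabets.
\begin{enumerate}
\item If the width is bounded on $\mathcal L$, then $\rtq(\mathcal L)$ is fixed-parameter tractable.
\item If the width is finite but unbounded on $\mathcal L$, then $\rtq(\mathcal L)$ is W[1]-hard and in XP.
\item If some member has infinite width, then the problem is NP-complete for that member.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main}(1) follows from Theorems~\ref{thm:old} and~\ref{thm:equiv}. We turn to the other statements.

\subsection{Languages of Small Width}

Fix a regular language $L$ and a number $k\geq0$. The algorithm is a breadth-first search that extends trails from $s$ and keeps track of $k$ edges at a time. An \emph{item} is a pair $(\pi,Z)$, where $\pi$ is a trail that starts in $s$ and $Z$ is a set of at most $k$ edges. The edges of $Z$ need not lie on $\pi$. The \emph{key} of the item consists of
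\begin{enumerate}
\item[(i)] the last node of $\pi$ and the $\sim$-class of $\lab(\pi)$;
\item[(ii)] the set of left types that occur in $\lab(\pi)$; and
\item[(iii)] the set $Z$ and, for each $z\in Z$, the left type of the position at which $\pi$ uses $z$, or $\bot$ if $\pi$ does not use $z$.
\end{enumerate}
Let $\tr(\pi)$ be the set of edges at the left-transient positions of $\pi$.

\smallskip
\noindent\textbf{Algorithm.} Start with a first-in-first-out queue that contains $(\varepsilon,\emptyset)$. As long as the queue is not empty, remove its first item $(\pi,Z)$ and do the following.
\begin{enumerate}
\item \emph{Keep} the item if there is a set $Y$ of at most $N'$ edges that is disjoint from $\tr(\pi)$ and meets $\tr(\pi')$ for every previously kept item $(\pi',Z)$ with the same key. Otherwise discard it.
\item If the item is kept, append all items $(\pi e,Z')$ such that $\pi e$ is a trail and $|Z\cup Z'|\leq k$.
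\end{enumerate}
Finally, return a shortest kept trail that ends in $t$ and matches $L$, or ``no'' if there is none.

\begin{lem}\label{lem:time}
The algorithm runs in time $O(|G|^{k+1}\log|G|)$, and in time $O(|G|)$ if $k=0$.
\end{lem}

\begin{proof}
We use the skew version of Bollob\'as' theorem~\cite{Frankl}: if sets $A_1,\dots,A_q$ of size at most $N$ and $Y_1,\dots,Y_q$ of size at most $N'$ satisfy $A_i\cap Y_i=\emptyset$ for all $i$ and $A_j\cap Y_i\neq\emptyset$ for all $j<i$, then $q\leq\binom{N+N'}{N}$. By Observation~\ref{obs:transient} and step~(1), it bounds the number of items kept for each key by a constant. We may restrict $Y$ to the edges in their sets $\tr(\pi')$, so the test in step~(1) takes constant time.

For a given node and a given set $Z$ there are $O(1)$ keys. Hence each triple $(e,Z,Z')$ with $|Z\cup Z'|\leq k$ gives rise to $O(1)$ queued items. There are $O(|G|^{k+1})$ such triples.

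We represent a trail by its last edge, a pointer to its predecessor, and a persistent balanced search tree that maps its edges to their left types. With it we store $\tr(\pi)$ and parts (i) and (ii) of the key. The keys themselves are held in another search tree. Each item then costs time $O(\log|G|)$.

If $k=0$, the keys fit into an array indexed by the nodes, and it remains to test in constant time whether an edge $e$ lies on a kept trail $\pi$. The kept trails form a tree under the prefix order, and only $O(1)$ of them end with $e$. So we need $O(1)$ ancestor queries in a tree that grows by adding leaves. An order-maintenance list for its Euler tour supports these operations in constant time~\cite{DS}.
\end{proof}

The algorithm only returns matching trails. Thus the next lemma, with $k=\kappa(L)$, completes the proof of Theorem~\ref{thm:main}(2).

\begin{lem}\label{lem:correct}
Let $P=e_1\cdots e_\ell$ be a shortest trail from $s$ to $t$ that matches $L$, and let $w=\lab(P)$. If $\kappa(w)\leq k$, then the algorithm returns a trail of length $\ell$.
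\end{lem}

\begin{proof}
For $0\leq c\leq\ell$, let $Z_c$ be the set of edges $e_h$ such that $h$ is critical in $w$ and its span contains both $c$ and $c+1$. Then $Z_0=\emptyset$ and $|Z_{c-1}\cup Z_c|\leq k$. Write $\sigma_c=P[c+1..]$. We prove the following claim by induction on $c$; the case $c=\ell$ gives the lemma.
\begin{quote}
Some kept item $(\pi_c,Z_c)$ has the same key as $(P[1..c],Z_c)$, where $|\pi_c|=c$ and $\pi_c\sigma_c$ is a trail.
\end{quote}

The first item is kept, which settles $c=0$. Let $c\geq1$ and $\pi=\pi_{c-1}e_c$. Then $\pi\sigma_c$ is a trail, and $(\pi,Z_c)$ is queued. It has the same key as $(P[1..c],Z_c)$. This is clear for parts (i) and (ii). For part (iii), let $e_h\in Z_c$. If $h<c$, then $e_h\in Z_{c-1}$ and the induction hypothesis applies. If $h=c$, both trails use $e_h$ last, with the same left type. If $h>c$, neither uses $e_h$.

If $(\pi,Z_c)$ is kept, we are done. Otherwise, let $Y$ be the set of edges $e_j$ such that $j>c$ is right-transient in $w$. It has at most $N'$ elements and is disjoint from $\pi$. Since the item was discarded, an earlier kept item $(\pi',Z_c)$ with the same key satisfies $\tr(\pi')\cap Y=\emptyset$. Items are processed by nondecreasing length, so $|\pi'|\leq c$. By part (i) of the key, $\pi'\sigma_c$ is a matching path from $s$ to $t$. It suffices to show that it is a trail, because the minimality of $P$ then gives $|\pi'|=c$, and we can take $\pi_c=\pi'$.

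Suppose that it is not a trail. Let $i$ be the first position of $\pi'$ whose edge occurs in $\sigma_c$, say $\pi'[i]=e_j$ with $j>c$. Then $\pi'[1..i]\,P[j+1..]$ is a trail from $s$ to $t$ that is shorter than $P$, so it does not match $L$. By part (ii) of the key, some position $h\leq c$ of $w$ has the same left type as position $i$ of $\pi'$. Hence $w[h]=w[j]$ and $w[1..h]\sim\lab(\pi'[1..i])$, and so $(h,j)$ is a conflict of $w$. We distinguish three cases.

\emph{Case 1: $h$ is left-recurrent.} Then $h$ is a partner of $j$, so $e_j\in Z_c$. The trail $P[1..c]$ does not use $e_j$. By part (iii) of the key, neither does $\pi'$, a contradiction.

\emph{Case 2: $h$ is left-transient and $j$ is right-recurrent.} Then $j$ is a partner of $h$, so $e_h\in Z_c$. By part (iii), $\pi'$ uses $e_h$ at a position with the left type of $h$. By Observation~\ref{obs:transient}, $i$ is the only such position. So $e_h=e_j$, although $P$ is a trail.

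\emph{Case 3: $h$ is left-transient and $j$ is right-transient.} Then $i$ is left-transient too, and $e_j\in\tr(\pi')\cap Y$, again a contradiction.
\end{proof}

\subsection{Languages of Large Width}

We now prove Theorem~\ref{thm:main}(3). The prefix $p$ of a trap will choose values by occupying edges, and the loops $y_i$ will compare them. The difficulty is that $L$ may accept many words besides those in (T1). We therefore arrange the graph so that, once $p$ has been read, cheating is useless regardless of the labels.

\begin{lem}\label{lem:reduction}
Suppose that $L$ has a $(10m+3)$-trap. Given a CSP instance with $m$ binary constraints in which each variable occurs at least twice, one can construct in time $O(d^2)$ a graph with nodes $s,t$ and some \emph{marked} edges such that the following hold.
\begin{enumerate}
\item If the instance is satisfiable, then a trail from $s$ to $t$ matches $L$.
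\item If a path from $s$ to $t$ matches $L$ and repeats no marked edge, then the instance is satisfiable.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Tests and stations.} An \emph{occurrence} is a constraint together with one of its two variables. Arrange the occurrences of each variable in a cycle, and create a \emph{test} for each occurrence $o$ and its successor $o'$. The test will check that the value of $o$ is at least that of $o'$. It has an \emph{upper row}, owned by $o$, and a \emph{lower row}, owned by $o'$. Number the tests $1,\dots,2m$ so that the tests of each variable are consecutive.

The two occurrences of a constraint own four rows, which lie in four different tests. List these rows by \emph{decreasing} test number. The first two then have one owner and the last two the other. Concatenate the $m$ lists, and put a \emph{gate} at the beginning, at the end, and between any two lists. We call the $5m+1$ entries \emph{stations}, and give the $j$-th station the trap index $2j$.

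\emph{The graph.} It has the following parts.
\begin{itemize}
\item A gate with index $i$ is one marked edge labeled $p[h_i]$.
\item A row $\rho$ with index $i$ has nodes $\rho_0,\dots,\rho_d$. For each $\alpha\in[d]$ we add a path labeled $y_i=x_i\,p[h_i]\,z_i$ from $\rho_{\alpha-1}$ to $\rho_\alpha$. We mark its edge between $x_i$ and $z_i$, and call it the edge of \emph{value} $\alpha$.
\item For a test with upper row $\rho$ and lower row $\rho'$, we add a \emph{rung} from $\rho_{\alpha-1}$ to $\rho'_\alpha$ for each $\alpha\in[d]$. A rung is a path labeled $y_1$. The \emph{entry} of the test is $\rho_0$ and its \emph{exit} is $\rho'_d$. We identify the exit of each test with the entry of the next.
\item Consider consecutive stations with indices $i<i'$, and marked edges $e$ and $e'$ in them. If the pair is permitted, we add a \emph{selection path} labeled $p[h_i+1..h_{i'}-1]$ from the head of $e$ to the tail of $e'$. If one station is a gate, every pair is permitted. For two rows with the same owner, the values must be equal. For two rows with different owners, the values must satisfy their constraint.
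\item We add a path labeled $p[1..h_2-1]$ from a new node $s$ to the tail of the first gate, a path labeled $p[h_{10m+2}+1..]$ from the head of the last gate to the entry of test $1$, and a path labeled $v$ from the exit of test $2m$ to a new node $t$.
\end{itemize}
All these labels are nonempty, since stations only have even indices. The size of the graph is $O(d^2)$.

\emph{Proof of (1).} Take a satisfying assignment. Go through the stations, using in each row the edge whose value is assigned to the variable of its owner. This reads $p$. In a test for a variable with value $\alpha$, follow the upper row to $\rho_{\alpha-1}$, take the rung to $\rho'_\alpha$, and follow the lower row to the exit. This avoids both edges of value $\alpha$. We obtain a trail with a label in $p(y_1+\dots+y_{10m+3})^*v$, which matches $L$ by (T1).

\emph{Proof of (2).} Let $W$ be such a path. It ends with the path labeled $v$. Follow $W$ from $s$. The only edge that leaves the tail of a marked edge is that edge itself. At the head of a marked edge in a row with index $i$, the path either takes a selection path or stays in the row and reads $z_i$. If it has only gone through the stations so far, the second choice puts its label in $p[1..h_i]z_i\Sigma^*v$, which (T2) excludes. So $W$ first uses one marked edge in each station and then arrives at the entry of test $1$. These edges give a value to each occurrence, and the two values in each constraint satisfy it.

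Suppose that in some test $j$, the value $\alpha$ used in the upper row $\rho$ is smaller than the value $\beta$ used in the lower row $\rho'$. Let $U$ consist of
\begin{itemize}
\item all nodes of the rows and rungs of the tests $1,\dots,j-1$;
\item the nodes of $\rho$ up to the tail of its edge of value $\alpha$, the nodes of the rungs that start there, and the nodes of $\rho'$ up to the tail of its edge of value $\beta$; and
\item all nodes of the selection paths that start in one of the nodes above.
\end{itemize}
The rungs in the second item end in $\rho'_1,\dots,\rho'_\alpha$, and $\alpha\leq\beta-1$, so they end in the listed part of $\rho'$. A selection path that starts in a row ends either in a test with a smaller number or at the tail of a gate. Therefore the only edges that leave $U$ are gates and the two edges of value $\alpha$ and $\beta$ just mentioned. The path $W$ has already used all of them when it arrives at the entry of test $1$, which lies in $U$. So it cannot reach $t\notin U$, a contradiction.

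Thus every test holds. The inequalities for a variable form a cycle, so all its occurrences have the same value. These values satisfy the instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Delete unused variables and duplicate each constraint, so that each variable occurs at least twice. By Lemma~\ref{lem:trap}, $L$ or $L^R$ has a $25m$-trap, and $25m\geq10\cdot2m+3$. Apply Lemma~\ref{lem:reduction}. If the trap is for $L^R$, reverse all edges and swap $s$ and $t$.
\end{proof}

\subsection{Optimality of the Exponent}

The previous reduction spends several critical positions on each constraint. For Theorem~\ref{thm:opt}, we interleave choosing and checking, so that about $k$ stored edges serve for any number of constraints.

\smallskip
\noindent\textbf{Programs.} In this subsection, a \emph{row} $\rho$ has a nonempty, linearly ordered set of values. It is a path with one $a$-labeled edge for each value, in this order, and different rows share no nodes. A \emph{program} is a sequence of \emph{blocks}, numbered $1,\dots,M$. Each block belongs to a row and has entries and exits on that row, as follows.
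\begin{center}
\begin{tabular}{lll}
block & entries & exits\\\hline
$\wri(\rho)$ & for each value, the tail of its edge & for each value, the head of its edge\\
$\pre(\rho)$ & the first node of $\rho$ & for each value, the tail of its edge\\
$\post(\rho)$ & for each value, the head of its edge & the last node of $\rho$
\end{tabular}
\end{center}
Each row has one $\wri$ block, followed by at most one $\pre$ block and at most one $\post$ block, in this order. For a $\wri$ block $i$, let $T(i)$ be the last block of its row. The row is \emph{live} at the blocks $i,\dots,T(i)$.

We add a block $0$ whose only exit is a new node $s$, and a block $M+1$ whose only entry is a new node $t$. For $i\in[M+1]$, a \emph{link} joins blocks $i-1$ and $i$. It is given by a function $g$ on the exits of block $i-1$ and a function $g'$ on the entries of block $i$. For each function value there is a new \emph{hub} node. We add a path labeled $b^i$ from each exit to the hub given by $g$, and a $c$-edge to each entry from the hub given by $g'$. So the word $\beta_i=b^ic$ leads from an exit to exactly those entries on which $g'$ agrees with $g$. Unless we say otherwise, $g$ and $g'$ are the same constant.

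Call a pair $i<i'$ \emph{free} if $i$ is not a $\wri$ block or $i'>T(i)+1$. The \emph{language of the program} consists of all words
\[\beta_{i_1}a^{n_1}\,\beta_{i_2}a^{n_2}\cdots\beta_{i_q}a^{n_q}\,\beta_{i_{q+1}}\qquad\text{with }1=i_1<\dots<i_{q+1}=M+1\]
such that, for each $j\in[q]$, the pair $(i_j,i_{j+1})$ is free, or $i_{j+1}=i_j+1$ and $n_j=1$. This language is regular. It does not depend on the value sets or the links.

\begin{lem}\label{lem:progwidth}
If at most $\ell$ rows are live at each block, then the language of the program has width at most $\ell$.
\end{lem}

\begin{proof}
We say that the factor $a^{n_j}$ has the pair $(i_j,i_{j+1})$. Words of the language contain boundedly many $b$'s and $c$'s. Since recurrent positions can be pumped, they carry an $a$ and lie in factors with free pairs.

Take two $a$-positions in factors with pairs $(i,i')$ and $(j,j')$, where $i\leq j$. Cutting out the part between them yields a factor with the pair $(i,j')$, and the other remaining factors are unchanged. If $(i,i')$ is free, then so is $(i,j')$. So in a conflict between $a$-positions, the left position is the single $a$ after $\beta_i$ for some $\wri$ block $i$, and $j'\leq T(i)+1$. In particular, the left position is not recurrent.

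Therefore every critical position is the single $a$ after such a $\beta_i$, and its span only meets parts $\beta_ja^n$ of the word with $i\leq j\leq T(i)$. The spans that contain a position of $\beta_ja^n$ thus belong to different rows that are live at block $j$.
\end{proof}

\begin{lem}\label{lem:progsound}
Every trail from $s$ to $t$ that matches the language of the program goes through the blocks $1,\dots,M$ in order, from an entry to an exit of each, and uses exactly one edge in each $\wri$ block. Let $\val(\rho)$ be the value of the edge used in $\wri(\rho)$. If the trail leaves $\pre(\rho)$ at the exit for $\gamma$, then $\gamma\leq\val(\rho)$. If it enters $\post(\rho)$ at the entry for $\gamma$, then $\gamma\geq\val(\rho)$.
\end{lem}

\begin{proof}
Assume that the trail has gone through the blocks before $i$ as claimed and has just read $\beta_i$. It is at an entry of block $i$, in some row $\rho$. It reads $a^n$ in this row and then some $\beta_{i'}$ with $i'>i$. So $i'-1\geq i$ is a block of $\rho$.

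If $i$ is a $\wri$ block, then $i'\leq T(i)+1$. The pair is not free, so $i'=i+1$ and $n=1$. If $i$ is a $\post$ block, then it is the last block of $\rho$, so $i'=i+1$. If $i$ is a $\pre$ block and $i'\neq i+1$, then $i'-1$ is $\post(\rho)$. In that case the trail traverses all of $\rho$ and repeats the edge used in $\wri(\rho)$, which is impossible.

Finally, in $\pre(\rho)$ the trail uses the edges of all values smaller than $\gamma$, and in $\post(\rho)$ those of all values larger than $\gamma$. None of them can be $\val(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We may assume that there is exactly one constraint for each set of $r$ variables, and that each permits some assignment. Partition the variables into $k$ groups of size $r$. The program uses $k+1$ \emph{registers}, each represented at any time by one row. The values of register $i\in[k]$ are the assignments to the $i$-th group. The values of register $0$ are the assignments permitted by the constraint under consideration.

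To \emph{copy} a register with row $\rho$ into new rows $\mu_1,\mu_2$, we use the blocks
\[\pre(\rho),\ \wri(\rho'),\ \wri(\mu_1),\ \wri(\mu_2),\ \post(\rho).\]
The new rows have the same value set as $\rho$, and the four inner links require equal values. Afterwards the new row $\rho'$ represents the register. By Lemma~\ref{lem:progsound}, a matching trail carries a single value $\gamma$ through these blocks, and $\gamma\leq\val(\rho)\leq\gamma$. So all four rows get the same value.

The program starts with one $\wri$ block for each of the registers $1,\dots,k$. Then it handles the constraints in turn. For each one, it has a $\wri$ block on a new row for register $0$, followed by these steps for each variable $x$ of the constraint.
\begin{enumerate}
\item Copy register $0$ into new rows $\mu_1,\mu_2$.
\item Copy the register whose group contains $x$ into new rows $\nu_1,\nu_2$.
\item Append $\pre(\mu_1),\post(\nu_1)$ and then $\pre(\nu_2),\post(\mu_2)$. In both pairs, the inner link requires that the two assignments agree on $x$.
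\end{enumerate}
The rows $\mu_1,\mu_2,\nu_1,\nu_2$ are sorted by what their values assign to $x$. By Lemma~\ref{lem:progsound}, step~(3) enforces $\val(\mu_1)(x)\geq\val(\nu_1)(x)$ and $\val(\nu_2)(x)\geq\val(\mu_2)(x)$. So the two registers agree on $x$. Hence, in a matching trail, the initial values of the registers $1,\dots,k$ satisfy every constraint.

Conversely, a satisfying assignment determines $\val(\rho)$ for every row. Use the exit or entry for this value in each $\pre$ or $\post$ block. The blocks of a row then use disjoint sets of edges, and all links can be passed. This gives a matching trail.

The sequence of blocks depends only on $k$ and $r$. Let $L_{k,r}$ be its language. Each row and each link has size $O(d^r)$ and can be built within that time. At any block, the live rows are among the $k+1$ register rows, one new row $\rho'$, and $\mu_1,\mu_2,\nu_1,\nu_2$. So $\kappa(L_{k,r})\leq k+6$ by Lemma~\ref{lem:progwidth}.
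\end{proof}

\subsection{Classes of Languages}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
For (1), compute the minimal DFAs of $L$ and $L^R$, and run the algorithm with a bound $k$ that is valid for the whole class. Running it with $k=N+N'$ gives membership in XP in (2). Item (3) is Theorem~\ref{thm:main}(1).

For hardness in (2), the loop diversity is bounded on $\mathcal L$ by Lemma~\ref{lem:tau}. So by Lemma~\ref{lem:trap}, the members of $\mathcal L$ or their reversals have arbitrarily large traps. Conditions (T1) and (T2) are decidable. Given $k\geq3$, we can therefore enumerate members and candidate traps until we find a trap of size $10\binom k2+3$. The time for this search and the size of the member depend only on $k$. Lemma~\ref{lem:reduction} now gives a parameterized reduction from Clique.
\end{proof}

The proof only uses that the loop diversity is bounded on $\mathcal L$. Without some such assumption, large width does not imply hardness.

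\begin{exa}\label{exa:nested}
Let $L_k=a_1\cdots a_k\,b\,a_k^*\cdots a_1^*$. In the word $a_1\cdots a_k\,b\,a_k^2\cdots a_1^2$, position $i\leq k$ has the first $a_i$ after $b$ as a partner. So $\kappa(L_k)\geq k$.

Still, $\rtq(L_k)$ can be solved in time $O(|G|^2)$ for every $k$. Let $R_i$ be the set of node pairs joined by a trail that matches $a_i\cdots a_k\,b\,a_k^*\cdots a_i^*$, so that $R_{k+1}$ is given by the $b$-edges. Then $(x,y)\in R_i$ if and only if there are an $a_i$-edge $e$ from $x$ to some $x'$, a pair $(x',y')\in R_{i+1}$, and a path of $a_i$-edges from $y'$ to $y$ that avoids $e$. So $R_i$ is obtained from $R_{i+1}$ with one graph search for each edge $e$.
\end{exa}

\section{Regular Simple Path Queries}\label{sec:simple}

For a new symbol $\#$, let $L^\#=\{\#a_1\#a_2\cdots\#a_n\#\mid a_1\cdots a_n\in L\}$. The symbol $\#$ stands for the visit of a node. Passing from $L$ to $L^\#$ adds one symbol and no stars.

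\begin{thm}
Let $L$ be regular, $\kappa=\kappa(L^\#)$, and $\tau=\tau(L^\#)$. Then $\kappa$ is finite if and only if $L\in\sptract$. In that case:
\begin{enumerate}
\item A shortest matching simple path can be found in time $O(|G|^{\kappa+1}\log|G|)$, and in time $O(|G|)$ if $\kappa=0$.
\item For $1\leq m\leq\kappa/(100\tau)$, CSP with $m$ binary constraints and domain size $d$ reduces to $\rspq(L)$ in time $O(d^6)$.
\end{enumerate}
Corollary~\ref{cor:classes} holds for simple paths, with $\kappa(L^\#)$ as the width of $L$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:equiv}, we have to show that $L\in\sptract$ if and only if $L^\#\in\ttract$. Under the encoding $a\mapsto\#a$, all nonempty words start with $\#$. For $n\geq2$, implication~\eqref{eq:abbr} for $L$ and all nonempty $x,y$ is therefore equivalent to~\eqref{eq:abbr} for $L^\#$ and all $x,y$ that start with $\#$. If $x$ and $y$ start with another symbol and $ux^nmy^nv\in L^\#$, we can write $u=u'\#$, $x=x'\#$, $y=y'\#$, and $\#m=m'\#$. The word then equals $u'(\#x')^nm'(\#y')^n\#v$. Removing $m'$ gives $ux^ny^nv$, so this case follows from the previous one.

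(1) Split each node $x$ into $x^-$ and $x^+$, joined by a $\#$-edge, and let each edge from $x$ to $y$ lead from $x^+$ to $y^-$. The simple paths from $s$ to $t$ that match $L$ correspond to the trails from $s^-$ to $t^+$ that match $L^\#$. Apply Theorem~\ref{thm:main}(2).

(2) Up to reversal, $L^\#$ has a $50m$-trap, in which we take all $z_i$ to be nonempty. Drop its last position. If $p[h_i]\neq\#$, then $p[h_i+1]$ and the first symbol of $z_i$ are both $\#$, by (T1). In that case, move $h_i$ and the distinguished position of $y_i$ one step to the right. This preserves (T1) and (T2). At most two positions land on the same place, and we keep one of them. We get a $(20m+3)$-trap whose positions all carry $\#$.

Duplicate the constraints and construct the graph $G$ of Lemma~\ref{lem:reduction}. Its marked edges are labeled $\#$, and so are the unique edge $e_s$ that leaves $s$ and the unique edge $e_t$ that enters $t$. Let $G'$ have the $\#$-edges of $G$ as nodes. For each path $efe'$ in $G$ labeled $\#a\#$ with $a\neq\#$, it has an $a$-edge from $e$ to $e'$. Then $|G'|=O(|G|^3)$. The simple paths from $e_s$ to $e_t$ that match $L$ correspond to the paths from $s$ to $t$ in $G$ that match $L^\#$ and repeat no $\#$-edge. By Lemma~\ref{lem:reduction}, one exists if and only if the instance is satisfiable.

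The last statement follows as in the proof of Corollary~\ref{cor:classes}, using Theorem~\ref{thm:old} for infinite width.
\end{proof}

\section{Enumeration}\label{sec:enum}

The width also bounds the delay for listing all answers. We regard parallel edges as different.

\begin{thm}
If $L$ has finite width $\kappa$, then the trails from $s$ to $t$ that match $L$ can be enumerated with delay $O(|G|^{\kappa+3}\log|G|)$.
\end{thm}

\begin{proof}
We can test with one instance of $\rtq(L)$ whether a nonempty trail $\pi$ from $s$ is a prefix of an answer. Delete the edges of $\pi$, and add a path labeled $\lab(\pi)$ from a new source to the last node of $\pi$. The new graph has size $O(|G|)$. Now traverse the tree of all prefixes of answers in depth-first order. Its depth is at most $|E|$, each of its nodes has at most $|E|$ candidate children, and each leaf is an answer. So $O(|E|^2)$ tests are made between consecutive answers.
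\end{proof}

\section{Conclusions and Lessons Learned}\label{sec:concl}

We have refined the tractable case of the trichotomy for regular trail queries by the width. For query evaluation, the main points are these.
\begin{itemize}
\item The size of the automaton need not enter the exponent. Queries of width zero can be evaluated in linear time, even if cycles cannot always be removed from their matches.
\item The exponent $\kappa+1$ is within $7$ of the best possible bound in terms of the width, unless exhaustive search for hypercliques can be beaten.
\item Over a fixed alphabet, or with a bounded number of stars, bounded width is the only source of fixed-parameter tractability, unless $\mathrm{FPT}=\mathrm{W}[1]$. This holds for trails and for simple paths.
\end{itemize}

Our results leave three gaps. First, Theorem~\ref{thm:opt} concerns the hardest languages of a given width. For an individual language such as $a^kba^*$, we only reduce from CSP with $\Omega(k)$ constraints, or from cliques of size $\Omega(\sqrt k)$, and the exact exponent is open. Second, we have not classified the classes in which the loop diversity is unbounded. Our algorithm applies to them, but Example~\ref{exa:nested} shows that a finer parameter is needed. Third, we have made no attempt to reduce the factor that depends on $L$, which is very large. The classification of two-way queries asked for in~\cite{MNP} is not addressed here.

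\end{document}
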